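\documentclass[pra,aps,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Implementing quantum electrodynamics with lossy atomic condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a mixture of bosonic $^{23}$Na and fermionic $^6$Li atoms can follow one-dimensional lattice QED towards its continuum limit with vanishing error, although bosons are lost at a fixed rate per atom and their number fluctuates from shot to shot. The electric flux is stored in the minority component of a strongly polarized condensate, and the majority component supplies Bose enhancement. Starting from the master equation of the lattice model, we prove that the mixture evolves as untruncated lattice QED in a random background field. The noise strength is proportional to the square root of the ratio of the two populations. With all atomic couplings and loss rates held fixed, the infidelity of the many-body state in a fixed physical volume falls at least as fast as $N^{-1/9}$, up to logarithms, for $N$ bosons per link. For the balanced condensates of earlier proposals, in contrast, a finite violation of Gauss's law survives the continuum limit, and the infidelity cannot fall faster than an inverse power of $\ln N$. The results hold for any fermion mass and gauge coupling, cover pair production and string breaking, and involve no semiclassical approximation.
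\end{abstract}

\maketitle

\section{Introduction}

The real-time dynamics of gauge fields coupled to fermions is one of the main targets of quantum simulation. Quantum electrodynamics (QED) in one spatial dimension is the standard first case, since it already shows pair production and string breaking. To describe the field theory, a simulator has to remain accurate while the truncation of the gauge field is removed and the lattice spacing is sent to zero. An analog device must achieve this without error correction.

Building on Ref.~\cite{Zohar}, Kasper, Hebenstreit, Jendrzejewski, Oberthaler and Berges~\cite{Kasper} proposed to place a two-component sodium condensate on each link of a lattice of lithium atoms. The population imbalance represents the electric field, and spin-changing collisions generate gauge-invariant hopping. They found convergence to QED with growing boson number in semiclassical calculations for the closed system. Losses and number fluctuations were only estimated, and the validity of the method at strong coupling was left open. The scheme was later simplified with Wilson fermions~\cite{Zache18}, and its building block has been realized~\cite{Mil}. Extended systems with spin-$1/2$ links have been built in a different setting~\cite{BYang}.

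Much has since been learned about the errors of such simulators. For closed systems, the convergence of quantum link models has been studied numerically~\cite{Zache22,Halimeh22}, and there are analytic bounds and estimates for electric-field cutoffs~\cite{Tong,Ciavarella,Fang}. Decoherence makes the state diffuse out of the physical gauge sector~\cite{Fate}. General stability theorems bound the error of local observables by a function of the noise rate~\cite{Trivedi24,Trivedi25}. These bounds vanish only if the noise rate does. Condensates on the links seem particularly exposed, because each lost atom that carries flux violates Gauss's law, and the large boson number that removes the truncation also multiplies the number of such events.

In this work we show that the sodium--lithium system nevertheless converges at a fixed loss rate, provided that the zero of the electric field is moved from the equator of the Bloch sphere towards a pole. Let a link hold $\nu$ atoms in the state $m=0$ and $N\geq\nu$ atoms in the state $m=-1$. The hopping amplitude is $\chi\sqrt{\nu N}$, where $\chi$ is the matrix element for a single collision. By rotational symmetry the electric energy depends only on the $m=0$ population, so that flux errors occur at the rate $\gamma\nu$, with $\gamma$ the loss rate per atom. The relevant ratio is
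\begin{equation}
D=\frac{\gamma}{2\chi}\sqrt{\frac{\nu}{N}}\,. \label{eq:D}
\end{equation}
For a chain of $L$ sites representing a fixed physical volume, we prove that the infidelity with respect to untruncated lattice QED is at most of order $D+L^{3/2}/\nu$, up to logarithms. The term $D$ is sharp in the same sense. Both terms tend to zero for $L^{3/2}\ll\nu\ll L^2$, although every link then suffers a diverging number of gauge-violating events. At the equator, $D$ does not depend on the atom number. To our knowledge this is the first proof that an analog gauge-theory simulator with fixed particle loss has vanishing error in the continuum limit.

Several ingredients are known. For $\nu\ll N$ a link reduces to the highly occupied boson mode introduced for trapped ions by Yang \textit{et al.}~\cite{DYang}. Collective enhancement of a coupling without enhanced decoherence is familiar from ensemble quantum memories~\cite{Lukin}. The partial cancellation of random errors in analog simulators was studied in Ref.~\cite{Cai}. Our treatment of weak disorder adapts an idea of Black, Drogin and Hern\'andez~\cite{Black}.

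Section~\ref{sec:II} defines the target theory, and section~\ref{sec:III} the atomic model with its losses. Section~\ref{sec:IV} fixes the scaling of the parameters and lists our assumptions. In section~\ref{sec:V} we compare the master equation with QED in a random background field. Section~\ref{sec:VI} contains the resulting upper and lower bounds and their meaning for experiments, and section~\ref{sec:VII} concludes. Three technical estimates are proved in the appendices.

\section{The lattice Schwinger model}\label{sec:II}

We consider $L/2$ staggered fermions on an open chain with sites $n=1,\dots,L$, where $L$ is even, and set $\hbar=c=1$. Link $l=1,\dots,L-1$ joins the sites $l$ and $l+1$. Gauss's law expresses the electric field, in units of the gauge coupling $g$, through the charges:
\begin{equation}
E_l=e_l+q_l\,,\qquad q_l=\sum_{n\le l}Q_n\,,\qquad Q_n=\psi_n^\dagger\psi_n+\frac{(-1)^n-1}{2}\,.
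\end{equation}
The real numbers $e_l$ form a static background. A uniform background drives pair production, and one supported on an interval is the string between two external charges. On physical states the Kogut--Susskind Hamiltonian~\cite{KS}, without any truncation of the gauge field, is
\begin{equation}
H_{\rm KS}=-J\sum_l K_l+M\sum_n(-1)^n\psi_n^\dagger\psi_n+\kappa\sum_lE_l^2\,, \label{eq:KS}
\end{equation}
with $K_l=\psi_l^\dagger\psi_{l+1}+\text{h.c.}$, $J=1/(2a)$ and $\kappa=g^2a/2$ for lattice spacing $a$.

The continuum limit is $L\to\infty$ at fixed $M/g$, fixed physical length $X=gaL$ and uniformly bounded $e_l$, for times $gt\leq T$ with $T$ fixed. None of these constants needs to be small. We compare the atomic system with Eq.~\eqref{eq:KS} at the same $a$, and show that the difference vanishes along this limit. The construction of the continuum theory itself is a separate question.

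\section{Experimental realization}\label{sec:III}

We use the lattice model derived in section III of Ref.~\cite{Kasper}. Each link has one spatial mode, with operators $b_l$ and $d_l$ for the Zeeman states $m=0$ and $m=-1$ and populations $n_l^b$ and $n_l^d$. As in that work, direct tunneling and off-resonant collisions are neglected.

\subsection{Bosonic intra-species interactions}

Let $g_0$ and $g_2$ be the couplings for total spin $0$ and $2$, and $U_b$ the overlap integral. With $n=n^b+n^d$, the interaction on a link is
\begin{equation}
\frac{U_b}{2}\Big[g_2\,n^d(n^d-1)+2g_2\,n^bn^d+\frac{g_0+2g_2}{3}\,n^b(n^b-1)\Big]
=\frac{U_bg_2}{2}\,n(n-1)+\kappa\,n^b(n^b-1)\,, \label{eq:bb}
\end{equation}
where $\kappa=U_b(g_0-g_2)/6$. We take $\kappa>0$.\footnote{The other sign is equivalent. Complex conjugation reverses the sign of the real Hamiltonian and leaves the losses unchanged.} The first term on the right depends only on the total population and will contribute only a phase. The second term is the electric energy. It does not involve $n^d$, because every collision with an $m=-1$ atom takes place in the spin-2 channel.

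\subsection{Inter-species interactions}

Spin-changing collisions give $-\chi\sum_l(\psi_l^\dagger S_{+,l}\psi_{l+1}+\text{h.c.})$, with $S_{+,l}=b_l^\dagger d_l$ on even links and $S_{+,l}=d_l^\dagger b_l$ on odd links. A choice of fermion phases makes $\chi>0$. With $s_l=(-1)^l$, these collisions conserve
\begin{equation}
\alpha_l=n_l^b-s_lq_l\,,\qquad \beta_l=n_l^d+s_lq_l\,.
\end{equation}
We label basis states by the fermion configuration and the sector $(\alpha,\beta)$. Since $|q_l|\le L/2$, each sector with all $\alpha_l,\beta_l\geq L$ is a copy of the Hilbert space of Eq.~\eqref{eq:KS}.

Elastic collisions give $\sum_l\sum_{n=l,l+1}\psi_n^\dagger\psi_n(u_nn_l^b+u_n'n_l^d)$, where $u_n$ and $u_n'$ depend on the parity of $n$. After inserting $\alpha_l$ and $\beta_l$, the terms containing $q_l$ sum to $\sum_n(u_n-u_n')s_n\psi_n^\dagger\psi_nQ_n$. This is a static potential on the even sites.

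\subsection{Cold-atom Hamiltonian with losses}

Bosons are lost at the rate $\gamma>0$, so that the nominal populations decay as $\nu e^{-\gamma t}$ and $Ne^{-\gamma t}$. We compensate these known drifts, and nothing else. The Zeeman splitting is chirped so as to complete the square in Eq.~\eqref{eq:bb}, and the collision matrix element is ramped as $\chi e^{\gamma t}$. The fermion potential cancels the nominal elastic shifts and the static potential found above. The Hamiltonian is then
\begin{align}
H_{\rm at}(t)={}&-\chi e^{\gamma t}\sum_l\big(\psi_l^\dagger S_{+,l}\psi_{l+1}+\text{h.c.}\big)
+M\sum_n(-1)^n\psi_n^\dagger\psi_n+\kappa\sum_l\mathcal E_l^2\notag\\
&+\sum_l\sum_{n=l,l+1}\psi_n^\dagger\psi_n\big[u_n(\alpha_l-\nu e^{-\gamma t})+u_n'(\beta_l-Ne^{-\gamma t})\big]\,. \label{eq:Hat}
\end{align}
Here $\mathcal E_l$ is the electric field as read from the bosons,
\begin{equation}
\mathcal E_l=e_l+s_l(n_l^b-\nu e^{-\gamma t})=E_l+\xi_l\,,\qquad \xi_l=s_l(\alpha_l-\nu e^{-\gamma t})\,, \label{eq:xi}
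\end{equation}
and the background $e_l$ is set by a link-dependent detuning. The violation of Gauss's law at site $n$ is $\xi_n-\xi_{n-1}$. The state obeys
\begin{equation}
\dot\rho=-i[H_{\rm at},\rho]+\gamma\sum_l\big(\mathcal D[b_l]+\mathcal D[d_l]\big)\rho\,,\qquad
\mathcal D[O]\rho=O\rho O^\dagger-\tfrac12\{O^\dagger O,\rho\}\,. \label{eq:master}
\end{equation}
This equation is covariant under the phases generated by $\alpha_l$ and $\beta_l$. Coherences between sectors therefore never affect the diagonal blocks, and we drop them. Tracing out the sector labels gives the gauge-invariant matter state $\rho_F$.

Fermions may be lost as well, at a rate $\gamma_f$. Such events are revealed by counting the fermions at the end of a run. Conditioned on finding $L/2$ of them, the state obeys Eq.~\eqref{eq:master} exactly. This happens with probability $e^{-\gamma_ftL/2}$.

\section{Microscopic parameters}\label{sec:IV}

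We hold $\kappa,\chi,u_n,u_n',\gamma$ and $\gamma_f$ fixed in laboratory units and approach the continuum limit by adding atoms. Matching Eqs.~\eqref{eq:KS} and \eqref{eq:Hat} gives
\begin{equation}
J=\chi\sqrt{\nu N}=\kappa L^2/X^2\,,\qquad g=2\kappa L/X\,. \label{eq:match}
\end{equation}
The product $\nu N$ is thus of order $L^4$, while the ratio $\nu/N$ is free. A run lasts at most $TX/(2\kappa L)$. The probability of keeping all fermions is at least $e^{-\gamma_fTX/(4\kappa)}$, independently of $L$. No such selection is possible for the bosons, since of order $\nu/L$ minority atoms are lost from every link.

From now on we use units with $g=1$. Then $J=L/(2X)$, and $\kappa,\chi,u_n,u_n',\gamma$ are $O(1/L)$. We write $A\lesssim B$ if $A\leq C(\ln L)^cB$ for large $L$. The positive constants $C$ and $c$ may change from line to line and depend only on the fixed parameters. Let $\Omega$ be the Dirac sea, that is, the ground state of the first two terms of Eq.~\eqref{eq:KS}. Subtracting its energy, we write the target Hamiltonian as $H=H_0+H_E$, with $H_0\Omega=0$ and $H_E=\kappa\sum_lE_l^2$.

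We make three assumptions.
\begin{enumerate}
\item[(A1)] The integer $\nu$ satisfies $L^{3/2}\leq\nu\leq N$.
\item[(A2)] The initial labels $\alpha_l,\beta_l$ are independent. Each $\beta_l$ is Poisson distributed with mean $N$, or is sharp. Each $\alpha_l$ has mean $\nu$ and $|\alpha_l-\nu|\leq\sigma_0$, where $\sigma_0^2\leq L$.
\item[(A3)] In every sector the initial state is the same unit vector $\Psi_0$, with $\|H\Psi_0\|\lesssim1$. In the exponentially rare sectors with some $\beta_l<L$ it is arbitrary.
\end{enumerate}
We will see that (A3) admits the Dirac sea in any bounded background, as used for the benchmarks of Ref.~\cite{Kasper}. It also admits the interacting vacuum of any other bounded background. The two parameters that control the error are
\begin{equation}
\zeta=\frac{L^{3/2}}{\nu}\,,\qquad D=\frac{\gamma\nu}{2J}\,.
\end{equation}
The second agrees with Eq.~\eqref{eq:D} and is a constant multiple of $\nu/L^2$. By (A1) and Eq.~\eqref{eq:match} we have $\nu\leq CL^2$ and $cL^{-1/2}\leq\zeta\leq1$.

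\section{Quantum trajectory approach}\label{sec:V}

Let $\alpha_l(t)$ and $\beta_l(t)$ be classical death processes, in which each atom disappears independently at the rate $\gamma$, started from (A2). We denote their average by $\EE$. Through Eq.~\eqref{eq:xi} they define a classical random field $\xi_l(t)$. Let $\Psi_t=e^{-iHt}\Psi_0$, and let $\Psi_t^\xi$ be the state evolved from $\Psi_0$ by Eq.~\eqref{eq:KS} with the background $e_l+\xi_l(t)$. We will compare $\rho(t)$ with
\begin{equation}
\rho_{\rm ref}(t)=\EE\big[\proj{\Psi^\xi_t}\otimes\proj{\alpha(t),\beta(t)}\big]\,. \label{eq:ref}
\end{equation}
The difference between the two Hamiltonians is not small in operator norm. It is small only in its effect on states close to the Dirac sea, so we begin with estimates for such states.

\subsection{Low-energy bounds}

Let $h$ be the one-particle matrix of $H_0$ and $P$ the projector on its negative eigenvalues. Let $\mathcal N$ count particles plus holes, and put $f=\mathcal N+1$ and $\|\Phi\|_k=\|f^k\Phi\|$. For an $L\times L$ matrix $A$ we define
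\begin{equation}
\hat A=\psi^\dagger A\psi-\Tr PA\,,\qquad \tn{A}=\|A\|+\|[A,P]\|_{\HS}\,,
\end{equation}
where $\HS$ denotes the Hilbert--Schmidt norm. This norm obeys $\tn{AB}\le\tn{A}\,\tn{B}$, $\tn{A}\leq2\|A\|_{\HS}$ and $\tn{A}\leq2\sqrt L\|A\|$.

We split $A=A^++A^-+A^0$ with $A^+=(1-P)AP$ and $A^-=PA(1-P)$. The operator $\hat A^0$ conserves $\mathcal N$ and is bounded by $\|A\|\mathcal N$. The operator $\hat A^-$ annihilates a pair, and the Cauchy--Schwarz inequality gives $\|\hat A^-\Phi\|\leq\|A^-\|_{\HS}\|\mathcal N\Phi\|$. The adjoint estimate controls $\hat A^+$. Moreover $[\hat A,\hat B]=\widehat{[A,B]}+\Tr(A^-B^+-B^-A^+)$. We obtain the standard bounds (cf.~Ref.~\cite{Carey})
\begin{equation}
\|\hat A\Phi\|_k\leq C_k\tn{A}\,\|\Phi\|_{k+1}\,,\qquad
\|[\hat A,\hat B]\Phi\|_k\leq C_k\tn{A}\,\tn{B}\,\|\Phi\|_{k+1}\,. \label{eq:bilinear}
\end{equation}

Let $\theta_l$ project on the sites $n\leq l$, so that $q_l=\hat\theta_l+\langle q_l\rangle$, where the brackets refer to $\Omega$. Appendix~\ref{app:free} shows that
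\begin{equation}
H_0\geq c\,\mathcal N^2\,,\qquad |P_{nm}|\leq\frac{C}{|n-m|}\,,\qquad \tn{\theta_l}\lesssim1\,,\qquad |\langle q_l\rangle|\lesssim1\,. \label{eq:free}
\end{equation}
In particular $\|E_l\Phi\|_k\lesssim\|\Phi\|_{k+1}$ and $\|H_E\Phi\|\lesssim\|\Phi\|_2$.

We also need a converse bound. The operator $r_l=fE_lf^{-1}-E_l=2(\hat\theta_l^+-\hat\theta_l^-)f^{-1}$ has norm $\lesssim1$. With $\Phi'=f\Phi$,
\begin{equation}
\Re\langle f^2\Phi,E_l^2\Phi\rangle=\Re\langle(E_l+r_l^\dagger)\Phi',(E_l+r_l)\Phi'\rangle\geq-2\|r_l\|^2\|\Phi'\|^2\,.
\end{equation}
We sum over $l$ and use that $H_0\geq c\mathcal N^2$ commutes with $f$. This gives $\|\Phi\|_2^2\lesssim\|\Phi\|_2\|H\Phi\|+\|\Phi\|_1^2$. Since $\|\Phi\|_1^2\leq\|\Phi\|_2\|\Phi\|$, we conclude that
\begin{equation}
\|\Phi\|_2\lesssim\|H\Phi\|+\|\Phi\|\,. \label{eq:coercive}
\end{equation}
Hence $\|\Psi_t\|_2\lesssim1$ at all times.

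These bounds confirm the examples given for (A3). First, $\|H\Omega\|=\|H_E\Omega\|\lesssim1$. Second, the ground state for another background has energy between $0$ and the corresponding $\langle H_E\rangle\lesssim1$. By Eq.~\eqref{eq:coercive} its norm $\|\cdot\|_2$ is $\lesssim1$, which controls the change of $H_E$.

\subsection{Fluctuations of the atom numbers}

The processes
\begin{equation}
x_l=e^{\gamma t}\alpha_l-\nu\,,\qquad y_l=e^{\gamma t}\beta_l-N
\end{equation}
are independent centered martingales, and $\xi_l=s_le^{-\gamma t}x_l$. Given $\alpha_l(0)$, the increment $x_l(T)-x_l(0)$ is a sum of at most $2\nu$ independent, bounded, centered variables of variance $O(1/L)$. Therefore $\EE e^{\lambda x_l(T)}\leq e^{C\lambda^2L}$ for $|\lambda|\leq1$. Similarly $\EE e^{\lambda y_l(T)}\leq e^{C\lambda^2N}$, because $\beta_l(T)$ is Poisson or binomial. Doob's inequality and a union bound show that, with probability $1-O(1/L)$,
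\begin{equation}
\Big|\sum_{l\in I}s_lx_l(t)\Big|\leq5\ln L\,\sqrt{L|I|}\,,\qquad |y_l(t)|\leq5\ln L\,\sqrt N \label{eq:G1}
\end{equation}
for all $t\leq T$, all links $l$ and all intervals $I$ of links.

Up to a phase, $\Psi_t^\xi$ evolves with $H+V(t)$, where
\begin{equation}
V(t)=2\kappa\sum_l\xi_l(t)\,\hat\theta_l\,.
\end{equation}
This is $\hat A$ for the diagonal matrix with entries $A_n=2\kappa\sum_{l\geq n}\xi_l$. Under Eq.~\eqref{eq:G1} we have $|A_n|\lesssim1$ and $|A_n-A_m|^2\lesssim|n-m|/L$. Thus $\|[A,P]\|_{\HS}^2=\sum_{nm}|A_n-A_m|^2|P_{nm}|^2\lesssim1$, and $\tn{A}\lesssim1$.

Next we show that the noise does not heat the system much. Let $\mathcal U_t$ be the propagator of $H+V(t)$, and set $\mathcal M_t=\mathcal U_t^\dagger(H+V)\Psi_t^\xi$, so that $d\mathcal M_t=\mathcal U_t^\dagger(dV)\Psi_t^\xi$. We stop the process when Eq.~\eqref{eq:G1} fails or when $\|\mathcal M_t\|$ reaches a level $K\geq1$. Before that time Eq.~\eqref{eq:coercive} gives $\|\Psi^\xi_t\|_2\lesssim K+\|\Psi_t^\xi\|_2^{1/2}$. Hence $\|\Psi_t^\xi\|_2\lesssim K$ and $\|\Psi_t^\xi\|_1\lesssim\sqrt K$.

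The increment $d\xi_l$ equals $-\gamma\xi_l\,dt$ plus compensated unit jumps. Consequently $\mathcal M_t$ has a drift $\lesssim\sqrt K/L$, and compensated jumps of size $\lesssim\sqrt K/L$ at the total rate $\gamma\sum_l\alpha_l\leq CL^2$. The function $G(\mathcal M)=\cosh(\|\mathcal M\|/\sqrt K)$ has gradient at most $G/\sqrt K$ and Hessian at most $G/K$, and a jump changes it by at most a factor $2$. Taylor's formula then gives $\frac{d}{dt}\EE G\leq\Lambda\,\EE G$ for the stopped process, with $\Lambda\lesssim1$ independent of $K$. We may also take $G\leq e^\Lambda$ initially, on the event that Eq.~\eqref{eq:G1} holds at $t=0$. The level $K$ is therefore reached with probability at most $2e^{\Lambda(1+T)-\sqrt K}$. Choosing $\sqrt K=\Lambda(1+T)+\ln L$, we find with probability $1-O(1/L)$ that
\begin{equation}
\|\Psi_t^\xi\|_2\lesssim1\qquad\text{for all }t\leq T\,. \label{eq:G2}
\end{equation}

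\subsection{Expansion of the cold-atom Hamiltonian}

Consider a hop across link $l$ that changes $q_l$ from $q$ to $q+1$, and put $z=s_l(q+\frac12)$. For both parities of $l$, its amplitude in Eq.~\eqref{eq:Hat} is $-J_l(z)$ with
\begin{equation}
J_l(z)=\chi e^{\gamma t}\sqrt{(\alpha_l+\tfrac12+z)(\beta_l+\tfrac12-z)}=J\sqrt{(1+p)(1+p')}\,.
\end{equation}
Here $p=[x_l+e^{\gamma t}(\frac12+z)]/\nu$ and $p'=[y_l+e^{\gamma t}(\frac12-z)]/N$. Under Eq.~\eqref{eq:G1} we have $|p|+|p'|\lesssim\nu^{-1/2}+|z|/\nu$, which is uniformly small. Expanding $J_l(0)$ and $\partial_zJ_l$ gives, for half-integer $z$,
\begin{subequations}\label{eq:expand}
\begin{align}
\Big|J_l(0)-J\Big(1+\frac{x_l}{2\nu}+\frac{y_l}{2N}\Big)\Big|&\lesssim\frac J\nu\,,\label{eq:exp0}\\
\Big|J_l(z)-J_l(0)-\frac{Je^{\gamma t}}{2}\Big(\frac1\nu-\frac1N\Big)z\Big|&\lesssim\frac{Jz^2}{\nu^{3/2}}\,.\label{eq:exp1}
\end{align}
\end{subequations}
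Let $k_l=|l\rangle\langle l+1|+|l+1\rangle\langle l|$ be the one-particle matrix of $K_l$. We collect the random hopping and the random potential in $v(t)=\sum_lv_l(t)$, where
\begin{equation}
v_l=-J\Big(\frac{x_l}{2\nu}+\frac{y_l}{2N}\Big)k_l+\sum_{n=l,l+1}(u_nx_l+u_n'y_l)\proj{n}\,. \label{eq:v}
\end{equation}
Since $\chi\sqrt N=J/\sqrt\nu$, Eq.~\eqref{eq:G1} implies $\|v_l\|\lesssim L/\sqrt\nu$. We claim that in the sector $(\alpha,\beta)$, up to a real number,
\begin{equation}
H_{\rm at}=H+V+\hat v+R\,,\qquad \|R\Phi\|\lesssim\sqrt\zeta\,\|\Phi\|_2\,. \label{eq:R}
\end{equation}

The remainder $R$ has four parts.
\begin{enumerate}
\item The error in Eq.~\eqref{eq:exp0} is a tridiagonal matrix of norm $\lesssim J/\nu$. By Eq.~\eqref{eq:bilinear} it contributes $\sqrt L\,J/\nu\lesssim\zeta$.
\item In the elastic term, Eq.~\eqref{eq:v} omits a factor $e^{-\gamma t}=1+O(1/L)$. The difference is a diagonal matrix of norm $\lesssim\nu^{-1/2}$ and contributes $\sqrt{L/\nu}\leq\sqrt\zeta$.
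\item A hop across a given link pairs each configuration with at most one other. The error in Eq.~\eqref{eq:exp1} is therefore $\lesssim J\nu^{-3/2}\sum_l\|(1+q_l^2)\Phi\|$ and contributes $L^2\nu^{-3/2}\leq\zeta$.
\item The term linear in $z$ is $O(J/\nu)$ times $Y=\sum_ls_l\{q_l,K_l\}$. Appendix~\ref{app:quartic} shows that there is a real number $Y_0$ with
\begin{equation}
\|(Y-Y_0)\Phi\|\lesssim\sqrt L\,\|\Phi\|_2\,, \label{eq:Y}
\end{equation}
so that this part contributes $\zeta$.
\end{enumerate}
This proves Eq.~\eqref{eq:R}. The gain of $\sqrt L$ in Eq.~\eqref{eq:Y} is essential. A link-by-link estimate would require $\nu\gg L^2$, which is incompatible with $D\ll1$.

The disorder $\hat v$ is too large to be included in $R$, but it is quadratic and can be removed exactly. Define the unitary matrix $w(t)$ by
\begin{equation}
i\dot w=(h+v)w-wh\,,\qquad w(0)=1\,, \label{eq:w}
\end{equation}
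and put $\eta(t)=\tn{w(t)-1}$. Appendix~\ref{app:random} shows that
\begin{equation}
\EE\Big[\mathbf 1_{\mathcal G}\sup_{t\leq T}\eta(t)^2\Big]\lesssim\zeta\,, \label{eq:eta}
\end{equation}
where $\mathcal G$ is the event that Eq.~\eqref{eq:G1} holds up to time $T$. Let $\tau$ be the first time at which Eq.~\eqref{eq:G1}, Eq.~\eqref{eq:G2} or the bound $\eta\leq\frac12$ fails. Since $1/L\lesssim\zeta$,
\begin{equation}
\operatorname{Prob}(\tau\leq T)\lesssim\zeta\,,\qquad \EE\big[\mathbf 1_{t<\tau}\,\eta(t)^2\big]\lesssim\zeta\,. \label{eq:tau}
\end{equation}

Let $\Gamma_t$ be the Fock-space unitary induced by $w(t)$. For $t<\tau$ it equals $e^{i\hat B}$ up to a phase, where $B=-i\ln w$ is Hermitian and $\tn{B}\leq2\eta$ by the power series of the logarithm. Since $\|[f^2,\hat B]\Phi\|\leq C\tn{B}\,\|\Phi\|_2$, Gr\"onwall's inequality gives $\|e^{is\hat B}\Phi\|_2\leq C\|\Phi\|_2$ for $|s|\leq1$. From Eq.~\eqref{eq:bilinear} and $[E_l^2,\hat B]=\{E_l,[\hat\theta_l,\hat B]\}$ we get $\|[H_E+V,\hat B]\Phi\|\lesssim\eta\|\Phi\|_2$. Integration over $s$ then yields
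\begin{equation}
\|(e^{i\hat B}-1)\Phi\|\lesssim\eta\|\Phi\|_1\,,\qquad \|[\Gamma_t,H_E+V]\Phi\|\lesssim\eta\|\Phi\|_2\,. \label{eq:Gamma}
\end{equation}
By Eqs.~\eqref{eq:R} and \eqref{eq:w}, the dressed state $\tilde\Psi_t=\Gamma_t\Psi_t^\xi$ satisfies, for a suitable choice of its phase,
\begin{equation}
i\partial_t\tilde\Psi_t=H_{\rm at}\tilde\Psi_t+\Delta_t\,,\qquad \Delta_t=[\Gamma_t,H_E+V]\Psi_t^\xi-R\tilde\Psi_t\,. \label{eq:residual}
\end{equation}
The estimates above give $\EE[\mathbf 1_{t<\tau}\|\Delta_t\|^2]\lesssim\zeta$.

\subsection{Comparison with the master equation}

We expand Eq.~\eqref{eq:master} in quantum jumps~\cite{Dalibard}. The total jump rate $\gamma\sum_l(\alpha_l+\beta_l)$ is a number in each sector and equals that of the classical death process. The jump $b_l$ lowers $\alpha_l$ by one and multiplies the state by $\sqrt{\alpha_l+s_lq_l}$. The jump $d_l$ lowers $\beta_l$ and multiplies it by $\sqrt{\beta_l-s_lq_l}$.

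Along a classical path we therefore let $\Phi_t$ start from $\Psi_0$, evolve with $H_{\rm at}$, and be multiplied at a jump $j$ by
\begin{equation}
O_j=(1+s_lq_l/\alpha_l)^{1/2}\quad\text{or}\quad O_j=(1-s_lq_l/\beta_l)^{1/2}\,.
\end{equation}
The classical rates are $\gamma_j=\gamma\alpha_l$ and $\gamma_j=\gamma\beta_l$, respectively. All other paths contribute positive operators, so that
\begin{equation}
\rho(t)\geq\EE\big[\mathbf 1_{t<\tau}\proj{\Phi_t}\otimes\proj{\alpha(t),\beta(t)}\big]\,. \label{eq:unravel}
\end{equation}

The identity $\sum_j\gamma_j(O_j^2-1)=0$ has two consequences. First, $\EE\|\Phi_{t\wedge\tau}\|^2=1$, where $t\wedge\tau=\min(t,\tau)$. Second, $\sum_j\gamma_j(O_j-1)=-\frac12\Sigma$ with
\begin{equation}
\Sigma=\sum_j\gamma_j(O_j-1)^2\leq\gamma\sum_l\Big(\frac1{\alpha_l}+\frac1{\beta_l}\Big)q_l^2\,.
\end{equation}
These operators are diagonal in the occupation basis, so $\|\Sigma\tilde\Psi_t\|\lesssim1/\nu$ for $t<\tau$.

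Let $\delta(t)=\EE\|\Phi_{t\wedge\tau}-\tilde\Psi_{t\wedge\tau}\|^2=2-2\Re\EE\langle\tilde\Psi_{t\wedge\tau},\Phi_{t\wedge\tau}\rangle$. Since $\tilde\Psi_t$ stays normalized, $\Re\langle i\Delta_t,\tilde\Psi_t\rangle=0$. Equation~\eqref{eq:residual} then gives
\begin{equation}
\dot\delta=\EE\Big[\mathbf 1_{t<\tau}\Big(2\Re\langle i\Delta_t,\Phi_t-\tilde\Psi_t\rangle+\Re\langle\Sigma\tilde\Psi_t,\Phi_t\rangle\Big)\Big]\lesssim\sqrt{\zeta\,\delta}+\frac1\nu\,.
\end{equation}
As $\delta(0)=0$, the supremum $\delta_*$ over $[0,T]$ obeys $\delta_*\lesssim\sqrt{\zeta\delta_*}+1/\nu$. Hence $\delta_*\lesssim\zeta$.

We express this through the fidelity $F(\rho,\rho')=(\Tr|\sqrt\rho\sqrt{\rho'}|)^2$. Its square root is superadditive on pairs of positive operators and does not decrease under partial traces~\cite{Watrous}, and $\sqrt{1-F}$ is a metric~\cite{Gilchrist}. Equations~\eqref{eq:ref} and \eqref{eq:unravel} imply
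\begin{equation}
\sqrt{F(\rho,\rho_{\rm ref})}\geq\EE\big[\mathbf 1_{t<\tau}|\langle\Psi_t^\xi,\Phi_t\rangle|\big]
=\frac12\,\EE\Big[\mathbf 1_{t<\tau}\Big(1+\|\Phi_t\|^2-\min_\vartheta\|\Phi_t-e^{i\vartheta}\Psi_t^\xi\|^2\Big)\Big]\,.
\end{equation}
The last term has mean $\lesssim\zeta$ by Eqs.~\eqref{eq:tau} and \eqref{eq:Gamma} and the bound on $\delta$. The weight missing from the second term is $\EE[\mathbf 1_{\tau\leq t}\|\Phi_\tau\|^2]\leq2\operatorname{Prob}(\tau\leq t)+2\delta\lesssim\zeta$. We have thus proved, under (A1)--(A3) and for all $t\leq T$,
\begin{equation}
1-F\big(\rho(t),\rho_{\rm ref}(t)\big)\lesssim\frac{L^{3/2}}{\nu}\,. \label{eq:main}
\end{equation}
The finite spin length, the fluctuations of the majority population and the measurement backaction of the losses all drop out. The only imperfection left is the random background field $\xi_l(t)$.

\section{Convergence and noise floor}\label{sec:VI}

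\subsection{Theoretical results}

We characterize the matter sector by its infidelity, and Gauss's law by the smeared difference between the measured field and the field required by the charges:
\begin{equation}
\epsilon(t)=1-\langle\Psi_t|\rho_F(t)|\Psi_t\rangle\,,\qquad \Xi=a\sum_l\varphi(la)\,(\mathcal E_l-E_l)\,,
\end{equation}
where $\varphi$ is a real continuous function on $[0,X]$. In QED, $\Xi=0$.

\textit{Polarized condensates.} Under (A1)--(A3), for all $t\leq T$,
\begin{equation}
\epsilon(t)\lesssim\frac{L^{3/2}}{\nu}+D+\frac{\sigma_0^2}{L}\,. \label{eq:upper}
\end{equation}
To prove this, note that the $\xi_l(s)$ are independent and centered, with variance at most $\sigma_0^2+\nu\gamma s$. For a deterministic vector $\Phi$ this gives
\begin{equation}
\EE\|V(s)\Phi\|^2=4\kappa^2\sum_l\EE[\xi_l^2]\,\|\hat\theta_l\Phi\|^2\lesssim\Big(\frac{\sigma_0^2}{L}+Ds\Big)\|\Phi\|_1^2\,. \label{eq:Vsq}
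\end{equation}
Duhamel's formula, $\|\Psi_t^\xi-\Psi_t\|\leq\int_0^t\|V(s)\Psi_s\|\,ds$, then yields
\begin{equation}
\EE\|\Psi_t^\xi-\Psi_t\|^2\lesssim\frac{\sigma_0^2t^2}{L}+Dt^3\,. \label{eq:duhamel}
\end{equation}
Equation~\eqref{eq:upper} follows from Eq.~\eqref{eq:main} and the triangle inequality.

The right side of Eq.~\eqref{eq:upper} vanishes as a power of $L$ if $L^{3/2+\mu}\leq\nu\leq L^{2-\mu}$ and $\sigma_0^2\leq L^{1-\mu}$ for some $\mu>0$. The variance of $\Xi$ in $\rho_{\rm ref}$ is $O(D+\sigma_0^2/L)$, so by Eq.~\eqref{eq:main} we also have $\Xi\to0$ in probability. Both the fermions and the smeared boson populations therefore reproduce lattice QED. For $\nu=\lceil L^{7/4}\rceil$ and $\sigma_0^2\leq L^{3/4}$, the atom number $N$ is of order $L^{9/4}$ and
\begin{equation}
\sup_{t\leq T}\epsilon(t)\lesssim L^{-1/4}\lesssim N^{-1/9}\,. \label{eq:rate}
\end{equation}

\textit{Gauss's law for balanced condensates.} Suppose instead that $\nu/N$ tends to a positive constant, as in the benchmarks of Ref.~\cite{Kasper}, where it tends to $1$. Then $D$ has a positive limit. Even for perfect preparation, $\sigma_0=0$, the distribution of $\Xi$ in the state $\rho(t)$ converges to a centered Gaussian with variance
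\begin{equation}
D\,t\int_0^X\varphi(x)^2\,dx\,. \label{eq:gauss}
\end{equation}
Indeed, $\zeta=O(L^{-1/2})$, so that Eq.~\eqref{eq:main} allows us to use $\rho_{\rm ref}$. There $\Xi$ is a sum of independent centered variables of size $O(a)$, one for each minority atom. Their total variance is $a^2\nu e^{-\gamma t}(1-e^{-\gamma t})\sum_l\varphi(la)^2$. Since $a\nu\gamma=D$, this tends to Eq.~\eqref{eq:gauss}, and the central limit theorem applies. A balanced link thus simulates QED in a background that is white in space and Brownian in time.

\textit{Sharpness of the loss term.} This background also affects the fermions. Let $\Psi_0=\Omega$, $\sigma_0=0$ and $\nu\geq L^{7/4+\mu}$ for some $\mu>0$. Then
\begin{equation}
D\lesssim\sup_{t\leq T}\epsilon(t)\lesssim D\,. \label{eq:sharp}
\end{equation}
In particular, for balanced condensates the infidelity is at least an inverse power of $\ln N$.

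The upper bound is contained in Eq.~\eqref{eq:upper}. For the lower bound, let $\Upsilon_0$ be the state with one particle and one hole in the lowest modes, and put $\Upsilon_t=e^{-iHt}\Upsilon_0$. This vector is orthogonal to $\Psi_t$ and has $\|H\Upsilon_t\|\lesssim1$, hence $\|\Upsilon_t\|_2\lesssim1$. Duhamel's formula gives
\begin{equation}
i\langle\Upsilon_t,\Psi_t^\xi\rangle=\mathcal Z+\int_0^t\langle V\Upsilon_s,\Psi_s^\xi-\Psi_s\rangle\,ds\,,\qquad
\mathcal Z=2\kappa\sum_l\int_0^t\xi_l(s)\,m_l(s)\,ds\,,
\end{equation}
with $m_l(s)=\langle\Upsilon_s,\hat\theta_l\Psi_s\rangle$. By Eqs.~\eqref{eq:Vsq} and \eqref{eq:duhamel}, the term added to $\mathcal Z$ has mean modulus $\lesssim Dt^3$.

Appendix~\ref{app:free} shows that $\sum_l|m_l(0)|^2\geq cL$. Moreover $|m_l|\lesssim1$ and $|\dot m_l|\leq\|H\Upsilon_s\|\|\hat\theta_l\Psi_s\|+\|\hat\theta_l\Upsilon_s\|\|H\Psi_s\|\lesssim1$. The covariance of the noise is $\EE[\xi_l(s)\xi_l(s')]=\nu\gamma\min(s,s')[1+O(1/L)]$. With $m_l(s)$ replaced by $m_l(0)$, the root mean square of $\mathcal Z$ is therefore at least $c\sqrt{Dt^3}$, and the replacement changes it by an amount $\lesssim t\sqrt{Dt^3}$. We choose $t=(\ln L)^{-c'}$ with $c'$ large enough, so that $\EE|\mathcal Z|^2\geq cDt^3$.

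The variable $\mathcal Z$ is a sum of independent centered terms of size $\lesssim1/L$, which is much smaller than its root mean square. Thus $\EE|\mathcal Z|^4\leq4(\EE|\mathcal Z|^2)^2$, and H\"older's inequality gives $\EE|\mathcal Z|\geq\frac12(\EE|\mathcal Z|^2)^{1/2}$. For our choice of $t$ this dominates the term of order $Dt^3$. We find
\begin{equation}
1-\EE|\langle\Psi_t,\Psi_t^\xi\rangle|^2\geq\big(\EE|\langle\Upsilon_t,\Psi_t^\xi\rangle|\big)^2\geq cDt^3\,.
\end{equation}
Since $D/\zeta\geq cL^{2\mu}$, Eq.~\eqref{eq:main} and the triangle inequality complete the proof of Eq.~\eqref{eq:sharp}.

\subsection{Experimental protocol}

The scheme uses the atoms, lattices and collisions of Ref.~\cite{Kasper}. Most bosons are loaded into the stretched state, and their number need be neither known nor stabilized below shot noise. The detuning is chosen such that $\nu$ atoms in $m=0$ correspond to zero field. The dynamics is started by a quench of the background $e_l$. At the end one measures the fermion occupations and the smeared field, and discards runs with a missing fermion. The ramp of $\chi$ has relative size $O(1/L)$ and requires no feedback.

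The minority population must be number squeezed. A radio-frequency rotation of a condensate leaves independent fluctuations of variance of order $\nu$ on each link. The variance of $\Xi$ is then of order $\nu/L$ and diverges, for balanced and polarized links alike. By Eq.~\eqref{eq:upper} a Fock state is not required, since the spread $\sigma_0$ may grow almost as fast as $\sqrt L$.

The noise floor is not small for the parameters of Ref.~\cite{Kasper}. There $\chi=\chi_{BF}/2=2\pi\times0.025\,{\rm s}^{-1}$, and the estimated boson lifetime is several seconds. Using $\gamma=0.2\,{\rm s}^{-1}$ as an effective rate gives $D\approx0.6$ at the equator. Polarization reduces this by $\sqrt{\nu/N}$, at the price of more atoms for the same $J$.

The scope of the results should be kept in mind. They are asymptotic, and we have not optimized the constants, which grow with $X$, $T$ and the ratio of elastic to spin-changing couplings. They do not certify a particular accuracy at present atom numbers. The preparation of the initial state is assumed. Finally, we have used the single-mode model with one-body loss. In a real trap, three-body recombination, the deformation of the condensate mode and off-resonant collisions will limit $N$.

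\section{Conclusion}\label{sec:VII}

We have derived the continuum-limit behavior of the sodium--lithium simulator of one-dimensional QED from its master equation, at arbitrary coupling. The system realizes untruncated lattice QED in a random background field of strength $D=(\gamma/2\chi)\sqrt{\nu/N}$. For balanced condensates this field survives however many atoms are used. For polarized condensates it disappears, and the infidelity falls as a power of the atom number with no improvement in the loss rate. Exact gauge invariance on the lattice scale is not needed for this. It suffices that the flux errors average out over physical distances.

The dependence on $D$ is sharp up to logarithms. We do not claim that the term $L^{3/2}/\nu$, and hence the exponent $1/9$, is optimal. It would be useful to determine the best exponent and to include density-dependent losses and the preparation stage. Whether flux errors are equally benign in higher dimensions or for non-Abelian groups remains open.

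\appendix

\section{Free staggered fermions}\label{app:free}

We have $h=-J\mathcal T+M\sigma$, where $\mathcal T=\sum_lk_l$ and $\sigma=\operatorname{diag}((-1)^n)$ anticommute. The eigenvectors of $\mathcal T$ are $\sqrt{2/(L+1)}\sin kn$, with eigenvalues $2\cos k$, for $k=\pi j/(L+1)$ and $j=1,\dots,L$. The mass term couples $k$ only to $\pi-k$. Thus $h$ has the eigenvalues $\pm\omega(k)$, where $\omega^2=4J^2\cos^2k+M^2$, and its eigenvectors obey $|\phi_i(n)|^2\leq4/(L+1)$. In increasing order the positive eigenvalues satisfy
\begin{equation}
\omega_i\geq2J\sin\frac{\pi(i-\frac12)}{L+1}\geq\frac{i}{2X}\,. \label{eq:omega}
\end{equation}
At half filling there are $\mathcal N/2$ particles and as many holes. The Pauli principle gives $H_0\geq\mathcal N^2/(8X)$.

The Dirac sea is described by $P=\frac12+F_1-\sigma F_2$, where $F_1=J\cos k/\omega$ and $F_2=M/(2\omega)$ are regarded as functions of $\mathcal T$. For either function,
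\begin{equation}
(F_i)_{nm}=\tilde F_i(n-m)-\tilde F_i(n+m)\,,\qquad \tilde F_i(r)=\frac1{L+1}\sum_kF_i(k)\cos kr\,.
\end{equation}
Both are bounded by $\frac12$ and have total variation at most $1$. Summation by parts gives $|\tilde F_i(r)|\leq C/\operatorname{dist}(r,2(L+1)\mathbb Z)$, and hence $|P_{nm}|\leq C/|n-m|$. It follows that $\|[\theta_l,P]\|_{\HS}^2=2\sum_{n\leq l<m}|P_{nm}|^2\leq C\ln L$.

The matrix $F_1$ connects only sites of opposite parity, and $F_2$ only sites of equal parity. Therefore
\begin{equation}
\langle Q_n\rangle=(-1)^n\big[\tfrac12-\tilde F_2(0)+\tilde F_2(2n)\big]\,,\qquad \langle K_l\rangle=2\tilde F_1(1)-2\tilde F_1(2l+1)\,.
\end{equation}
This gives $|\langle q_l\rangle|\leq C\ln L$, which completes the proof of Eq.~\eqref{eq:free}. It also gives
\begin{equation}
\Big|\sum_{l\geq n}s_l\langle K_l\rangle\Big|\leq C\ln L\,. \label{eq:altK}
\end{equation}

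Next, let $\varrho_r$ be the number of eigenvalues of $h$ in $[r,r+1)$ for integer $r$. These eigenvalues differ from those of $-J\mathcal T$ by at most $|M|$. Counting the values of $2J\cos k$ gives $\varrho_r^2\leq CL/(1+|2J-|r||)$, so that $\sum_r\varrho_r^2\leq CL\ln L$. We denote the eigenvalues by $\varepsilon_i$ and bound the indicator function of $[-T,T]$ by a multiple of $e^{-t^2/4}$. Then
\begin{equation}
\int_{-T}^T|(e^{-iht})_{nm}|^2\,dt\leq\frac{C}{L^2}\sum_{ij}e^{-(\varepsilon_i-\varepsilon_j)^2}\leq\frac{C}{L^2}\sum_r\varrho_r^2\lesssim\frac1L\,. \label{eq:smoothing}
\end{equation}

Finally, let $\phi_\pm$ be the eigenvectors with eigenvalues $\pm\omega_1$, which belong to $k=\pi L/(2L+2)$. They are real orthonormal combinations of the restrictions of $2(L+1)^{-1/2}\sin kn$ to even and to odd sites. We have $|m_l(0)|=|\langle\phi_+,\theta_l\phi_-\rangle|$. Taking the matrix element of $[h,\theta_l]=J(|l\rangle\langle l+1|-|l+1\rangle\langle l|)$ gives
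\begin{equation}
|m_l(0)|=\frac{2J}{\omega_1(L+1)}\,|\sin kl\,\sin k(l+1)|\,.
\end{equation}
Here $\omega_1\leq C$ and $\sum_l\sin^2kl\,\sin^2k(l+1)=\frac14(L+1)(\cos^2k+\frac12)$. Hence $\sum_l|m_l(0)|^2\geq cL$.

\section{Field-dependent hopping}\label{app:quartic}

We prove Eq.~\eqref{eq:Y}. Since $Y$ is Hermitian, it suffices to do so with a complex $Y_0$, which can then be replaced by its real part. Up to a constant,
\begin{equation}
Y=2\sum_ls_l\langle q_l\rangle\hat k_l+2\sum_ls_l\langle K_l\rangle\hat\theta_l+\sum_ls_l\{\hat\theta_l,\hat k_l\}\,.
\end{equation}
By Eqs.~\eqref{eq:free} and \eqref{eq:altK}, the first two terms have the form $\hat A$ with $\|A\|\lesssim1$. Then $\tn{A}\lesssim\sqrt L$, and Eq.~\eqref{eq:bilinear} applies. In the third term we write
\begin{equation}
\{\hat\theta_l,\hat k_l\}=2\hat\theta_l^0\hat k_l+[\hat k_l,\hat\theta_l^++\hat\theta_l^0-\hat\theta_l^-]+2\hat\theta_l^+\hat k_l+2\hat k_l\hat\theta_l^-\,. \label{eq:split}
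\end{equation}

For the first two contributions we expand the step function in a discrete Fourier series of period $2L$. This gives $\theta_l=\sum_pc_pe^{ipl}A_p$, with $A_p=\operatorname{diag}(e^{-ipn})$ and $\sum_p|c_p|\leq C\ln L$. The matrices $B_p=\sum_ls_le^{ipl}k_l$ have norm at most $2$. Applying Eq.~\eqref{eq:bilinear} twice, with $\tn{A_p^0}\leq1$, we obtain
\begin{equation}
\Big\|\sum_ls_l\hat\theta_l^0\hat k_l\Phi\Big\|\leq\sum_p|c_p|\,\|\hat A_p^0\hat B_p\Phi\|\lesssim\sqrt L\,\|\Phi\|_2\,.
\end{equation}
The commutators in Eq.~\eqref{eq:split} sum to a constant plus $\hat A$, where $A=\sum_pc_p[B_p,A_p^++A_p^0-A_p^-]$ again has norm $\lesssim1$.

For the last two contributions we use the eigenbasis of $h$. We write $\hat\theta_l^+=\sum_{ij}(\theta_l)_{ij}\,a_i^\dagger\bar a_j^\dagger$, where $a_i^\dagger$ creates a particle and $\bar a_j^\dagger$ a hole. Then
\begin{equation}
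\sum_ls_l\hat\theta_l^+\hat k_l=\sum_{ij}a_i^\dagger\bar a_j^\dagger\,\hat B_{ij}\,,\qquad
\sum_ls_l\hat k_l\hat\theta_l^-=\sum_{ij}\hat B_{ij}^\dagger\,\bar a_ja_i\,,
\end{equation}
where each $B_{ij}=\sum_ls_l(\theta_l)_{ij}k_l$ is an $L\times L$ matrix. The $k_l$ are orthogonal in the Hilbert--Schmidt product, so that
\begin{equation}
\sum_{ij}\|B_{ij}\|_{\HS}^2=2\sum_l\|\theta_l^+\|_{\HS}^2\lesssim L\,.
\end{equation}
Since $\sum_{ij}\|\bar a_ja_i\Phi\|^2=\frac14\|\mathcal N\Phi\|^2$, we have $\sum_{ij}\|\bar a_ja_i\Phi\|_1^2\leq\|\Phi\|_2^2$. By duality we also have $\|\sum_{ij}a_i^\dagger\bar a_j^\dagger\Phi_{ij}\|^2\leq\sum_{ij}\|\Phi_{ij}\|_1^2$ for any vectors $\Phi_{ij}$. We apply the second inequality with $\Phi_{ij}=\hat B_{ij}\Phi$ to the creation term, and the first together with the Cauchy--Schwarz inequality to the annihilation term. By Eq.~\eqref{eq:bilinear}, both are bounded by $C(\sum_{ij}\|B_{ij}\|_{\HS}^2)^{1/2}\|\Phi\|_2\lesssim\sqrt L\,\|\Phi\|_2$.

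\section{Random one-body evolution}\label{app:random}

We prove Eq.~\eqref{eq:eta}. The matrix $U(t)=e^{iht}w(t)e^{-iht}$ obeys $i\dot U=\tilde vU$ with $\tilde v(t)=e^{iht}v(t)e^{-iht}$, and $\eta=\tn{U-1}$. The $v_l(t)$ are independent centered martingales. Let $W=\sup_{l,t\leq T}\|v_l(t)\|$. The exponential moments that led to Eq.~\eqref{eq:G1} give $\EE W^2\lesssim L^2/\nu$, and $W^2\lesssim L^2/\nu$ on $\mathcal G$.

\textit{Operator norm.} As in Ref.~\cite{Black}, we bound the first Dyson term by the noncommutative Khintchine inequality and control the higher terms by subdividing time. For a time interval $I\subset[0,T]$ we write $\int_I\tilde v\,dt=\sum_lX_{l,I}$, where $X_{l,I}$ is the contribution of $v_l$. Let $\Pi_l$ project on the sites $l$ and $l+1$. For a unit vector $\phi$, put $\phi_t=e^{-iht}\phi$. Then
\begin{align}
\sum_l\|X_{l,I}\phi\|^2&\leq W^2\sum_l\int_I\!\int_I\|\Pi_l\phi_t\|\,\|\Pi_le^{-ih(t-s)}\Pi_l\|\,\|\Pi_l\phi_s\|\,ds\,dt\notag\\
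&\leq2W^2|I|\max_l\int_{-|I|}^{|I|}\|\Pi_le^{-iht}\Pi_l\|\,dt\lesssim W^2|I|^{3/2}L^{-1/2}\,. \label{eq:variance}
\end{align}
We used Young's inequality, $\sum_l\Pi_l\leq2$, and the Cauchy--Schwarz inequality with Eq.~\eqref{eq:smoothing}.

Independent centered Hermitian $d\times d$ matrices $X_l$ satisfy
\begin{equation}
\EE\Big\|\sum_lX_l\Big\|^2\leq4\big(1+2\lceil\ln d\rceil\big)\,\EE\Big\|\sum_lX_l^2\Big\|\,, \label{eq:khintchine}
\end{equation}
which is the matrix Khintchine inequality combined with symmetrization~\cite{Tropp}. Let $\Theta$ be the supremum of $2^{3j/4}\|\int_I\tilde v\,dt\|$ over all $j\geq0$ and all dyadic subintervals $I$ of $[0,T]$ of length $2^{-j}T$. The levels with $2^j>L$ contribute at most $2WTL^{-1/4}$, because $\|v\|\leq2W$. We arrange the remaining terms in one block-diagonal matrix of dimension at most $2L^2$. Equations~\eqref{eq:variance} and \eqref{eq:khintchine} give
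\begin{equation}
\EE\Theta^2\lesssim L^{-1/2}\,\EE W^2\lesssim\zeta\,.
\end{equation}

Suppose that $0<\Theta\leq\frac15$, and put $\Theta_j=2^{-3j/4}\Theta$. Let $U_I$ be the propagator over $I$, and let $\lambda_j$ be the maximum of $\|U_I-1+i\int_I\tilde v\,dt\|$ at level $j$. For the two halves of an interval we have $U_2U_1-1=(U_2-1)+(U_1-1)+(U_2-1)(U_1-1)$, so that
\begin{equation}
\lambda_j\leq2\lambda_{j+1}+(\Theta_{j+1}+\lambda_{j+1})^2\,.
\end{equation}
The bound $\lambda_j\leq5\Theta_j^2$ holds for large $j$, since $\lambda_j=O(4^{-j})$. If it holds at level $j+1$, then $\lambda_j\leq14\Theta_{j+1}^2\leq5\Theta_j^2$. Thus it holds at all levels, and $\|U_I-1\|\leq2\Theta_j$. Any interval $[0,t]$ is a union of dyadic intervals with at most one from each level, which gives $\|U(t)-1\|\leq5\Theta$. For $\Theta>\frac15$ we use $\|U-1\|\leq2$. In all cases $\sup_t\|U(t)-1\|\leq10\Theta$, and the mean square of this quantity is $\lesssim\zeta$.

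\textit{Hilbert--Schmidt norm.} Let $Z(t)=\int_0^t[\tilde v,P]\,ds$. Let $S(t)$ be the solution of $i[h,S]=[v,P]$ that has matrix elements only between positive and negative energies. Integration by parts gives
\begin{equation}
Z(t)=e^{iht}S(t)e^{-iht}-S(0)-\int_0^te^{ihs}\,dS(s)\,e^{-ihs}\,.
\end{equation}
Both $S$ and the last integral are martingales, and the latter has mean square norm $\EE\|S(t)-S(0)\|_{\HS}^2$. In the eigenbasis of $h$, the matrix elements of $v_l$ are at most $8W/L$. Doob's inequality, the independence of the links and Eq.~\eqref{eq:omega} give
\begin{equation}
\EE\sup_{t\leq T}\|Z\|_{\HS}^2\leq C\,\EE\|S(T)\|_{\HS}^2\leq\frac{C\,\EE W^2}{L}\sum_{i,j=1}^{L/2}\frac1{(\omega_i+\omega_j)^2}\lesssim\frac L\nu\,.
\end{equation}
Finally, $\partial_t(U^\dagger PU)=iU^\dagger\dot ZU$. A second integration by parts yields
\begin{equation}
\|[U,P]\|_{\HS}=\|U^\dagger PU-P\|_{\HS}\leq(1+4TW)\sup_{t\leq T}\|Z\|_{\HS}\,.
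\end{equation}
Restricted to $\mathcal G$, the mean square of the right side is $\lesssim(1+L^2/\nu)L/\nu=L/\nu+\zeta^2\lesssim\zeta$. This proves Eq.~\eqref{eq:eta}.

\end{document}
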